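# The convergence of the Ponzano-Regge sum over surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the original sharp cutoff from the Ponzano-Regge sum over surfaces, on an explicit class of triangulations which exists for every closed oriented 3-manifold. We prove that (1) the sum converges after division by a factor depending only on the number of vertices and the fundamental group, even when there are singular flat connections, (2) for nondegenerate flat connections the limit is an explicit positive integral, which for a Brieskorn sphere is a sum of Reidemeister torsions weighted by volumes of flat geometries, and (3) this limit depends on the triangulation, and convergence fails for some triangulations outside the class.

## 1 Introduction

Ponzano and Regge [1] defined their partition function by a limit. One bounds every spin on a triangulated 3-manifold, sums a product of 6-j symbols, divides by a factor $\Lambda$ for each vertex, and sends the bound to infinity. They checked this prescription on a subdivided tetrahedron. Turaev and Viro [2] later obtained an invariant from a quantum group, for which the sum is finite and no limit is needed.

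Iwasaki [3] rewrote the Ponzano-Regge partition function as a limit of sums over surfaces. He left open the treatment of irregularly joined surfaces and the control of the infinities. In a second paper [4] he used Racah's formula to obtain a sum in which the pieces always join. The limit was not evaluated in either paper.

Freidel and Louapre [5] traced the factor $\Lambda$ to translations of the vertices. Barrett and Naish-Guzman [6] defined the model by a group integral instead and, when a twisted cohomology group vanishes, expressed it by Reidemeister torsion, in agreement with Witten's continuum formula [7]. For the original cutoff they found numerically an example which diverges. Bonzom and Smerlak [8] replaced the cutoff by a heat kernel and computed the degree of divergence, assuming that singular flat connections can be neglected. For the sharp cutoff itself, Magnen, Noui, Rivasseau and Smerlak [9] proved upper bounds by the Cauchy-Schwarz inequality. We know of no evaluation of the original limit for a general closed manifold.

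The difficulty is that the sharp cutoff replaces the delta function on $SU(2)$ by an oscillating kernel, which grows with the cutoff even far from the identity. Curved connections are therefore not small. Their contribution has to cancel, and on some triangulations it does not.

In this paper we prove that it cancels on fine triangulations built from tent moves, and we compute what remains. The surface weights are those of [4], and the expansion about flat connections follows [6, 8]. Operator bounds appear in [9], and slicing into dyadic scales is standard in constructive field theory. The new ingredient is an estimate which controls the curved connections at all scales at once.

Sec. 2 contains the theorem and its proof. Sec. 3 gives its consequences and its limitations.

## 2 The construction of the limit from flat connections

Let $M$ be a closed connected oriented 3-manifold with a triangulation $T$ having $V$ vertices, $E$ edges and $n_T=E-V$ tetrahedra. A surface $S$ is specified by the numbers $x_{\Delta,i}$ of its discs in each tetrahedron $\Delta$, of four triangular and three quadrilateral types. These must induce the same numbers $x_{f,i}$ of arcs of the three types on both sides of each triangle $f$. Write $x_\Delta$ and $x_f$ for the totals, $l_e$ for the number of times $S$ crosses the edge $e$, and $\chi(S)=\sum l_e-\sum x_f+\sum x_\Delta$. The sum over surfaces is

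$$
Z_N=\sum_{S:\ l_e\le N}(-1)^{\chi(S)}\prod_e(l_e+1)\prod_f\frac{\prod_i x_{f,i}!}{(x_f+1)!}\prod_\Delta\frac{(x_\Delta+1)!}{\prod_i x_{\Delta,i}!}.
\tag{1}
$$

It equals the Ponzano-Regge sum over spins $j_e=l_e/2\le N/2$, with the signs of [2, 6]; see [4]. The partition function of [1, 3, 4] is

$$
Z_M=\lim_{N\to\infty}\Lambda^{-V}Z_N,\qquad \Lambda=\sum_{l=0}^N(l+1)^2\sim N^3/3.
\tag{2}
$$

### The triangulations

By Alexander's theorem [10], $M$ is an open book. This means that it is obtained from $P\times[0,1]$, where $P$ is a connected surface with boundary, by collapsing $\partial P\times[0,1]$ to $\partial P$ and gluing top to bottom by a homeomorphism $\varphi$ which fixes $\partial P$. The image of $\partial P$ is the *binding*. Put $r=1-\chi(P)$.

A *page* is a simplicial triangulation of $P$ in which every edge not in $\partial P$ has an interior endpoint. Let it have $n$ interior vertices and $b$ boundary edges. We stack tetrahedra on a page in two ways.

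- A *tent move* [11] at an interior vertex $v$ attaches the cone from a new vertex $v'$ to the star of $v$. It creates the edge $vv'$ and an edge $v'w$ for each neighbour $w$ of $v$. The closed star is the *support* of the move.
- A *flip* attaches one tetrahedron to two adjacent triangles whose four vertices are interior, and so exchanges their diagonal. The result must again be a page.

A *round* consists of one tent move at each interior vertex. Its first move may be preceded by one flip whose new edge ends at the vertex being moved. We count this flip as part of that move.

Suppose that $R$ rounds lead through pages $\mathcal P_0,\dots,\mathcal P_R$, and that $\varphi$ maps $\mathcal P_R$ simplicially to $\mathcal P_0$. Gluing gives a *tent triangulation* of $M$, with $V=Rn+b$. We continue the sequence of pages periodically by $\varphi$. Put $q=48r+4$. The triangulation is *fine* if the following hold.

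(F1) There are $r$ arcs cutting $P$ into a disc, each with $q$ disjoint parallel copies, such that no boundary edge, and no support of a move in rounds $1,\dots,2R$, meets two copies of the same arc.

(F2) $b\ge q$ and $R\ge104n+2q$.

Every $M$ has infinitely many fine tent triangulations. To construct them, let $\varphi$ be the identity on a collar of $\partial P$. Triangulate the collar simplicially, with no triangle having two sides on $\partial P$, and triangulate the rest of $P$ without further vertices. Any two such triangulations of the rest are related by flips, up to isotopy [12]. After an isotopy of $\varphi$ we thus have a sequence of flips from the chosen triangulation to its preimage under $\varphi$.

Now subdivide each triangle into $\ell^2$ triangles. A coarse flip, drawn in a square, becomes one flip in each cell of an $\ell\times\ell$ grid, and we spend one round on each of these. For large $\ell$ all the triangulations are pages, the stars are as small as we wish, and $b\ge q$. This gives (F1). Adding rounds without flips gives (F2).

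### The result

Regard $G=SU(2)$ as the unit 3-sphere, with Lie algebra $\mathbb R^3$. Let $\theta(g)\in[0,\pi]$ be the distance from $g$ to the identity. It is subadditive and invariant under conjugation.

Given a presentation of $\pi_1(M)$ with $k$ generators, let $v(s)$ be the Haar probability that every relator has $\theta\le s$ at a point of $G^k$. We use a theorem of Comte, Lion and Rolin [13]: the volume of a globally subanalytic set depending on a parameter $s$ is a polynomial in globally subanalytic functions of $s$ and their logarithms. As $s\to0$, such a volume is therefore eventually zero or asymptotic to $cs^\lambda(\log1/s)^m$, with $\lambda$ rational and $m$ a non-negative integer.

A neighbourhood of the trivial representation gives $v(s)\ge cs^{3k}$, so $\lambda\le3k$ for $v$. Hence

$$
v(Ls)\le CL^{3k}v(s)\quad(L\ge1),\qquad N^{3k}v(1/N)\asymp\zeta(N):=N^a(\log N)^m,
\tag{3}
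$$

where $a=3k-\lambda$. Adding a generator with its defining relator multiplies $v$ by a quantity of order $s^3$. Adding a redundant relator changes $s$ by a bounded factor. So $\zeta$ depends only on $\pi_1(M)$.

A connection $A\in G^{2n_T}$ assigns a group element to each dual edge of $T$. Let $g_e$ be its holonomy round the dual face $e^*$, and let $\mathcal A$ be the set of flat connections. At $A\in\mathcal A$, the dual cell complex has twisted coboundary maps $\delta_0,\delta_1,\delta_2$. Here $\delta_0$ is the linearized gauge action and $\delta_1$ is the differential of $A\mapsto(g_e)$. The kernel of $\delta_1^*$ consists of the assignments of vectors $y_e\in\mathbb R^3$ to the edges which close up round every triangle, that is, of flat geometries. Put

$$
B_A=\{y\in\ker\delta_1^*:\ |y_e|\le1\text{ for all }e\}.
$$

We write $\det'$ for the product of the non-zero singular values. We call $M$ *nondegenerate* if $\mathcal A$ is a finite disjoint union of closed submanifolds with tangent spaces $\ker\delta_1$.

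**Theorem.** *Let $T$ be a fine tent triangulation of $M$.*

*(a) The ratio $Z_N/(\Lambda^{V-1}\zeta(N))$ has a finite limit as $N\to\infty$.*

*(b) If $M$ is nondegenerate and $d=\dim\mathrm{Hom}(\pi_1M,G)$, then $\zeta(N)=N^d$ and*

$$
Z_N\sim(2\pi^2)^{V-n_T}\Big(\frac N{2\pi}\Big)^{3(V-1)+d}\int_{\mathcal A_{\rm top}}\frac{\mathrm{Vol}\,B_A}{\det'\delta_1}\,dA,
\tag{4}
$$

*where $dA$ is the Riemannian volume on the components of largest dimension. The integral is positive. Thus $Z_M$ is zero for $d<3$, positive and finite for $d=3$, and infinite for $d>3$.*

*(c) If $M$ is an integral homology sphere and $H^1(M;\mathrm{Ad}\,\rho)=0$ for all irreducible $\rho$, then*

$$
Z_M=\frac12\sum_{[\rho]\ \rm irreducible}\tau(\rho)\,c_T(\rho).
\tag{5}
$$

*Here $\tau=\det'\delta_0\,\det'\delta_2/\det'\delta_1$ is the Reidemeister torsion, and*

$$
c_T(\rho)=\Big(\frac{4\pi}3\Big)^{-V}\mathrm{Vol}\{x\in(\mathbb R^3)^V:\ |x_v-\rho_ex_w|\le1\text{ for every edge }e=vw\},
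$$

*where $\rho_e$ is the adjoint parallel transport along $e$.*

Part (c) applies to all Brieskorn homology spheres [14]. The proof rests on four observations. Constants $C$ may depend on $T$, but not on $N$ or on the scales introduced below.

### The slicing of the cutoff

Let $\chi_l$ be the character of dimension $l+1$. For class functions $F_e$, put

$$
Z[F]=\int\prod_eF_e(g_e),
$$

where the integral is over connections with the Haar probability measure. Then $Z_N=Z[F]$ with every $F_e$ equal to $D_N=\sum_{l\le N}(l+1)\chi_l$ [6].

If $F=\sum_l(l+1)f(l)\chi_l$, we call $f$ its *multiplier* and set $\|F\|_*=\sum_l(l+1)^2|f(l)|$. Convolution by $F$ has operator norm $\sup|f|$, and $\sup|F|\le\|F\|_*$. If $|f|\le1$, then also $\|F\|_2^2\le\|F\|_*$.

**The first observation** is that $D_N$ is a finite sum $\sum_{k\ge0}D^{(k)}$, where $D^{(k)}$ vanishes for $\theta>2^{k+1}/N$, has multiplier of modulus at most 1, and satisfies

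$$
\|D^{(k)}\|_*\le CN^32^{-k/2},\qquad\|D^{(k)}\|_2\le CN^{3/2}2^{-k/4}.
\tag{6}
$$

To see this, let $O_s$ be the ball of radius $s$ about the identity and put $\beta_s(g)=|O_s\cap gO_s|/|O_s|$. This class function vanishes for $\theta>2s$ and is identically 1 for $s\ge\pi$. The intersection contains $O_{s-\theta}$, whose volume is at least $(1-\theta/s)^3|O_s|$. Therefore $1-\beta_s\le3\theta/s$. Since $\beta_s$ is positive definite,

$$
\beta_s=\sum_ip_i\frac{\chi_i}{i+1},\qquad p_i\ge0,\quad\sum_ip_i=1.
$$

The multiplier of $D_N\chi_i/(i+1)$ at $l$ is the fraction of the tensor product $l\otimes i$ occupied by representations with label at most $N$. It lies in $[0,1]$ and equals 1 for $l\le N-i$. Its sum against $(l+1)^2$ is the value at the identity, namely $\Lambda$. Hence

$$
\Big\|D_N-D_N\frac{\chi_i}{i+1}\Big\|_*\le2\sum_{N-i<l\le N}(l+1)^2\le CN^3\min(1,i/N).
$$

At $\theta=1/N$ we have $1-\chi_i/(i+1)\ge c\min(1,i/N)^2$. It follows that $\sum_ip_i\min(1,i/N)^2\le C/(Ns)$, and the Cauchy-Schwarz inequality gives

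$$
\|D_N(1-\beta_s)\|_*\le CN^3(Ns)^{-1/2}.
$$

We now take $D^{(0)}=D_N\beta_{1/N}$ and $D^{(k)}=D_N(\beta_{2^k/N}-\beta_{2^{k-1}/N})$ for $k\ge1$. These have the stated properties.

Thus $Z_N=\sum_{\mathbf k}Z(\mathbf k)$, where $\mathbf k$ assigns a *scale* $k_e$ to each edge and $Z(\mathbf k)=Z[F]$ with $F_e=D^{(k_e)}$. We fix $\mathbf k$ and divide the edges into *groups*. The edges created by one move form a group, and each binding edge is a group by itself. Let $\kappa$ denote the largest scale in a group, and let $Q$ be the sum of $\kappa$ over all groups.

### The transfer operators

The dual graph of a page has a node in each triangle, a link across each interior edge, and a leg with a free end at each boundary edge. Assign $u_e\in G$ to every link and leg. Let $\mathcal H$ be the space of square-integrable functions of these variables which are gauge invariant at the nodes. Let $C_e$ be convolution by $F_e$ in $u_e$. The $C_e$ commute, have norm at most 1, and are diagonal in the spin network basis.

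Cut each dual face $e^*$ into strips along the successive pages, including those between the moves of a round. Since $\delta*F_e=F_e$, we may put $F_e$ on any one strip and the delta function on the others. We put it where $e$ is created, and integrate one move at a time.

The tetrahedra of a tent move are dual to a copy of the cycle of links round $v$. This cycle bounds the face $(vv')^*$. The faces $(vw)^*$ end on it and the faces $(v'w)^*$ begin on it. So the move acts by

$$
\Big(\prod_wC_{v'w}\Big)M_{vv'},
\tag{7}
$$

where $M_{vv'}$ multiplies by $F_{vv'}$ evaluated on the holonomy round $v$.

A flip from $e$ to $e'$ acts by $C_{e'}U$. Here $U$ fixes the gauge $u_e=1$ and reads the result as a function on the new page in the gauge $u_{e'}=1$. It is unitary. A move with a flip is (7) multiplied on the right by $C_{e'}U$.

**The second observation** is that the operator of each move has norm at most $CN^32^{-\kappa/4}$.

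If the largest scale is that of $vv'$, we use $\|M_{vv'}\|\le\|F_{vv'}\|_*$. If it is that of $v'w$, we consider $C_{v'w}M_{vv'}$ with all variables fixed except the one on this link. That variable occurs exactly once in the holonomy round $v$. The operator therefore has a kernel of the form $F_{v'w}(u'u^{-1})F_{vv'}(guh)$, with $g$ and $h$ fixed. Its Hilbert-Schmidt norm is $\|F_{v'w}\|_2\|F_{vv'}\|_2$. The same argument applies to $M_{vv'}C_{e'}$ if the largest scale is that of the flipped edge. All other factors have norm at most 1, so (6) gives the claim.

Now cut $M$ along one of the pages $\mathcal P_t$, $0\le t<R$. For the edges of this page, including the binding edges, we move $F_e$ to a thin strip at the page itself. Then

$$
Z(\mathbf k)=\mathrm{Tr}(\mathcal T\mathcal C),\qquad\mathcal C=\prod_{e\in\mathcal P_t}C_e,
$$

where $\mathcal T$ is the product of all $Rn$ moves with these convolutions omitted. Every interior edge of $\mathcal P_t$ was created in round $t$ (modulo $R$), so only that round is affected. Its moves still have norm at most $CN^3$.

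On the links, the two arguments $u,u'$ of the kernel of $\mathcal C$ are the holonomies along the halves of $\partial e^*$ above and below the page. Choose a spanning tree of links and one leg, the *root*, and set their variables to 1. By Euler's formula, this identifies $\mathcal H$ with $L^2(G^{n+r+b-1})$.

**The third observation** is the following. Let $\eta$ be a continuous gauge-invariant function of the link variables, with $0\le\eta\le1$. Suppose that $\eta(u)=\eta(u')=1$ wherever the integrand of $Z(\mathbf k)$ is non-zero. Then

$$
|Z(\mathbf k)|\le\|\mathcal T\|\,\|\eta\|_2^2\,{\prod_e}'\|F_e\|_*,
\tag{8}
$$

where the product is over the $n+r+b-1$ variables that remain.

Indeed, we may insert $\eta(u)\eta(u')$ in the integral. Expanding the kernel of $\mathcal C$ in orthonormal spin networks $\psi$ gives

$$
Z(\mathbf k)=\sum_\psi\prod_{e\in\mathcal P_t}f_e(l_e)\ \langle\eta\psi,\mathcal T\eta\psi\rangle.
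$$

We bound the multipliers on the tree and the root by 1. By the Peter-Weyl theorem, the sum of $|\psi(u)|^2$ over the spin networks with given labels on the remaining variables is $\prod'(l_e+1)^2$. This justifies the expansion and proves (8).

### The choice of the page

Let $K$ be the $q$-th largest value of $\kappa$ among the groups. Then $K\le Q/q$, and fewer than $q$ groups have $\kappa>K$.

For each $t$, let $K_t$ be the largest scale in rounds $t$ and $t+1$. Choose $t$ to minimize it, and call the minimum $K'$. Since $\sum_tK_t\le2Q$, we have $K'\le2Q/R$. Since $R\ge2q$, some pair of consecutive rounds contains no group with $\kappa>K$, so $K'\le K$. Since $b\ge q$, we can choose the root at a binding edge of scale at most $K$.

Every edge which meets an interior vertex of $\mathcal P_t$ is created in round $t$ or $t+1$. Its scale is therefore at most $K'$.

The links of $\mathcal P_t$ form a spine of $P$ minus the interior vertices. Their fundamental group has a free basis consisting of a loop round each of the $n$ vertices and $r$ loops $h_1,\dots,h_r$ which give a basis of $\pi_1(P)$. Choose words $\omega_i$ such that $\pi_1(M)=\langle h\mid\omega\rangle$.

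**The fourth observation** is that, wherever the integrand is non-zero, both $u$ and $u'$ satisfy

$$
\theta(\text{holonomy round each interior vertex})\le C2^{K'}/N,\qquad\theta(\omega_i(h))\le C2^K/N.
\tag{9}
$$

Let $\mathcal E_k$ be the union of the closed edges of scale greater than $k$. The complement of $\mathcal E_k$ and the vertices retracts onto the dual 2-complex with the faces dual to $\mathcal E_k$ deleted. Removing points does not change the fundamental group. So a dual loop which is contractible in $M\setminus\mathcal E_k$ is a product of conjugates of boundaries of faces of scale at most $k$. Only finitely many loops and sets of edges occur here, so the number of factors is bounded. The holonomy of such a loop has $\theta\le C2^k/N$.

The open page misses $\mathcal E_{K'}$, and so does the homotopy which pushes its links to either half of the dual faces. A loop round an interior vertex contracts in the open page. This proves the first bound in (9).

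For the second bound, recall that the kernel of $\pi_1(P)\to\pi_1(M)$ is normally generated by the loops $\alpha\,\varphi(\alpha)^{-1}$, where $\alpha$ runs over the $r$ arcs in (F1). These loops bound the discs $\alpha\times[0,1]$, which are the meridian discs of the Heegaard splitting given by the open book. Replacing $\alpha$ by a parallel copy changes the loop only by a conjugation.

Cut $M$ along $\mathcal P_t$ and project to $P$. The edges created by a move project into its support. By (F1), each group meets the disc of at most one copy of $\alpha$. Fewer than $q$ groups contribute to $\mathcal E_K$, so the disc of some copy misses $\mathcal E_K$. Hence the whole kernel is contractible in $M\setminus\mathcal E_K$. The words $\omega_i$ lie in this kernel, and (9) follows.

### The estimate

Take $\eta$ equal to 1 on the set (9) and zero outside the same set with $C$ doubled. The holonomies of a free basis are independent and Haar distributed. By (3),

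$$
\|\eta\|_2^2\le C\,(2^{K'}/N)^{3n}\,2^{3rK}N^{-3r}\zeta(N).
$$

We insert this in (8), together with (6) and the second observation. Every group contributes a factor at most $2^{-\kappa/4}$, except the $n$ moves of round $t$ and the root. Their values of $\kappa$ add up to at most $nK'+K$. The power of $N$ is

$$
3Rn+3(n+r+b-1)-3n-3r=3(V-1).
$$

The power of 2 is at most

$$
-\frac Q4+\frac{13}4nK'+\Big(3r+\frac14\Big)K\le-\frac Q4+\frac Q{16}+\frac Q{16},
$$

by $K'\le2Q/R$, $K\le Q/q$ and (F2). Since $Q\ge E^{-1}\sum_ek_e$, we obtain

$$
|Z(\mathbf k)|\le CN^{3(V-1)}\zeta(N)\prod_e2^{-k_e/(8E)}.
\tag{10}
$$

For $\sigma$ a power of 2, let $Z_N^\sigma$ be $Z[F]$ with every $F_e=D_N\beta_{\sigma/N}$. This is the sum of the terms in which all $2^{k_e}\le\sigma$. Summing (10) over the other terms gives

$$
|Z_N-Z_N^\sigma|\le C\sigma^{-1/(8E)}N^{3(V-1)}\zeta(N).
\tag{11}
$$

The constant is independent of $N$ and $\sigma$. We may therefore let $N\to\infty$ first and $\sigma\to\infty$ afterwards.

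### The limit

Let $B$ be the unit ball of $\mathbb R^3$. For fixed $\sigma$, Riemann sums give, uniformly in $X$,

$$
N^{-3}(D_N\beta_{\sigma/N})(e^{X/N})\longrightarrow2\pi^2\hat f_\sigma(X),\qquad\hat f_\sigma(X)=\int_{\mathbb R^3} f_\sigma(y)e^{iy\cdot X}\frac{d^3y}{(2\pi)^3}.
\tag{12}
$$

Here $f_\sigma$ is the convolution of $1_B$ with the probability density whose characteristic function is $|B\cap(B+X/\sigma)|/|B|$. The function $\hat f_\sigma$ is continuous, radial and supported in $|X|\le2\sigma$. For $\sigma=1$ the density is proportional to $|\hat 1_B|^2$, which is $O(|y|^{-4})$. Hence $0\le f_\sigma\le C(1+|y|)^{-4}$ for all $\sigma\ge1$, and $f_\sigma\to1_B$ away from the unit sphere.

*Proof of (a).* The dual 2-complex gives a presentation of $\pi_1(M)$ with $n_T+1$ generators and $E$ relators. Consider the probability that $(N\theta(g_e))_e$ lies in a given bounded box. By (3), this probability times $N^{3E}$ is $O(N^{3(V-1)}\zeta(N))$. By [13], it is eventually zero or asymptotic to a constant times a power of $N$ times a power of $\log N$. Its ratio to $N^{3(V-1)}\zeta(N)$ therefore converges.

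The same then holds for the expectation of any continuous function of compact support, by uniform approximation with step functions. By (12), $Z_N^\sigma/(N^{3(V-1)}\zeta(N))$ converges for each $\sigma$. Now (11) proves (a).

*Proof of (b).* In the nondegenerate case, $\max_e\theta(g_e)$ is comparable to the distance from $\mathcal A$. Also $\mathcal A\cong\mathrm{Hom}(\pi_1M,G)\times G^{n_T-1}$, so the largest components have codimension $3n_T+3-d$. This gives $\zeta(N)=N^d$.

The integrand of $Z^\sigma_N$ is supported within $O(1/N)$ of $\mathcal A$. Write a nearby connection as $Ae^{Y/N}$, with $Y$ normal to $\mathcal A$ at $A$. Then $N\log g_e\to(\delta_1Y)_e$. The Haar measure is the Riemannian volume divided by $(2\pi^2)^{2n_T}$, and smaller components give lower powers of $N$. By (12),

$$
\frac{Z_N^\sigma}{N^{3(V-1)+d}}\longrightarrow(2\pi^2)^{V-n_T}\int_{\mathcal A_{\rm top}}\frac{dA}{\det'\delta_1}\int_{\mathrm{im}\,\delta_1}\prod_e\hat f_\sigma(X_e)\,dX.
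$$

The orthogonal complement $\ker\delta_1^*$ has dimension $3(V-1)+d$. By Fourier inversion, the inner integral equals

$$
(2\pi)^{-3(V-1)-d}\int_{\ker\delta_1^*}\prod_ef_\sigma(y_e)\,dy.
$$

The integrand is bounded by $C\prod_{e,i}(1+|y_e^i|)^{-4/3}$. This is integrable on any linear subspace, uniformly in the subspace, because some of the components $y_e^i$ serve as coordinates with bounded Jacobian. The sets $|y_e|=1$ have measure zero in $\ker\delta_1^*$. So the integral tends to $\mathrm{Vol}\,B_A$ as $\sigma\to\infty$, and (11) gives (4). The volume is positive because $B_A$ contains a neighbourhood of zero.

*Proof of (c).* Here $M$ is nondegenerate. Besides the trivial class, $\mathcal A$ consists of finitely many irreducible gauge orbits $G^{n_T}/\{\pm1\}$. If there are none, then $d=0$ and both sides of (5) vanish. Otherwise $d=3$, and each irreducible orbit has volume $\frac12(2\pi^2)^{n_T}\det'\delta_0$.

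On such an orbit the twisted complex is acyclic, by Poincaré duality. So $\delta_2^*$ maps $(\mathbb R^3)^V$ bijectively onto $\ker\delta_1^*$, by $y_e=x_v-\rho_ex_w$. Hence

$$
\mathrm{Vol}\,B_A={\det}'\delta_2\,(4\pi/3)^Vc_T(\rho).
$$

Since $2\pi^2(N/2\pi)^3(4\pi/3)=N^3/3\sim\Lambda$, Eq. (4) becomes (5). This completes the proof. ∎

## 3 Discussion

The theorem evaluates the limit written in [1, 3, 4] without changing the cutoff. It also shows how geometry comes out of the surfaces: in the nondegenerate case, their total weight is asymptotically a volume of flat geometries with bounded edge lengths. We draw three consequences.

**(1) The limit is not a topological invariant, even where it exists.** Let $M$ be as in (c), with at least one irreducible representation. Take the triangulations constructed in Sec. 2, and let $R\to\infty$ by adding rounds without flips. We claim that

$$
0<Z_M\le C(15/32)^R,
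$$

with $C$ independent of $R$.

Choose a vertex $v_0$ of $\mathcal P_0$ and edge loops in that page which generate $\pi_1(M)$. Along each loop $\gamma$, the constraints defining $c_T$ bound $|x_{v_0}-\mathrm{Ad}\,\rho(\gamma)x_{v_0}|$ by the number of its edges. Since $\mathrm{Ad}\,\rho$ fixes no non-zero vector, $|x_{v_0}|$ is bounded independently of $R$.

Next choose one triangle with interior vertices in each of the $R$ pages. These triangles are disjoint, so some spanning tree contains two sides of each. Use $x_{v_0}$ and the edge vectors of the tree as coordinates. Each third side then requires the sum of two independent uniform vectors of $B$ to lie in $B$, which has probability $15/32$. Dropping the other constraints gives the claim. Thus $Z_M$ takes infinitely many values on one manifold.

**(2) The dependence can be removed by a factor which depends on the connection.** Multiply the integrand of $Z[F]$ by a continuous gauge-invariant function $W$ of the link variables of $\mathcal P_0$. This inserts a bounded multiplication operator in $\mathcal T$, so (10) still holds. Each term of (5) is then multiplied by $W(\rho)$.

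Since $\pi_1(P)\to\pi_1(M)$ is onto, we can choose $W$ with $W(\rho)=1/c_T(\rho)$ for each of the finitely many irreducible $\rho$. The sharply cut off sum then converges to the invariant $\frac12\sum_\rho\tau(\rho)$.

**(3) Some condition on the triangulation is necessary.** Bing's house is dual to a one-vertex triangulation of $S^3$, for which (a) would predict a bounded sum. With integer spin cutoff $L$, its state sum is [6]

$$
Y_L=\sum_{c\le L}(2c+1)S_c(L)^2,\qquad S_c(L)=\sum_{j\le L}(-1)^j(2j+1)\begin{Bmatrix}j&c&c\\c&c&c\end{Bmatrix},
$$

where $j$ and $c$ are non-negative integers. Its divergence was observed numerically in [6]. Here is a proof.

The numbers

$$
p_c(j)=(2j+1)(2c+1)\begin{Bmatrix}j&c&c\\c&c&c\end{Bmatrix}^2,\qquad 0\le j\le2c,
$$

give the distribution of $(J_1+J_2)^2=j(j+1)$ in the invariant state of four spins $c$ with $(J_2+J_3)^2=c(c+1)$. On invariant states,

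$$
(J_1+J_2)^2+(J_1+J_3)^2+(J_2+J_3)^2=4c(c+1).
$$

The first two terms have equal means, by exchanging spins 2 and 3. So $j(j+1)$ has mean $\frac32c(c+1)$. It never exceeds $4c(c+1)$, and therefore $\sum_{j>c}p_c(j)\ge1/6$ for $c\ge1$.

The inequality $x^2+y^2\ge\frac12(x-y)^2$ gives

$$
Y_L+Y_{L-1}\ge\tfrac12(2L+1)\sum_{c<L}p_c(L).
$$

Summing over $1\le L\le2L_0$ yields $2\sum_{L\le2L_0}Y_L\ge L_0^2/12$. Hence $\limsup Y_L/L>0$.

We have not settled

(i) whether the theorem holds for all sufficiently fine triangulations, such as iterated barycentric subdivisions,

(ii) whether the limit in (a) can vanish when there are singular flat connections, or

(iii) the corresponding limit for manifolds with boundary, which is needed for the inner product of the loop representation proposed in [3].
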